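# Self-Organized Criticality in Glassy Spin Systems with a Bounded Number of Neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that a spin glass driven by a slowly varying field at zero temperature has scale-free avalanches only if the number of neighbors diverges. We prove that this is false and find the statement that replaces it. Throughout, the couplings are independent zero-mean Gaussians and the most unstable spin flips first. We construct finite-range three-dimensional graphs of bounded degree on which, with probability bounded away from zero, one avalanche flips a finite fraction of all spins. We also construct decorated Cayley trees of bounded degree whose avalanche distribution lies between two power laws over a whole interval of fields. What a bounded degree does forbid is a diverging mean avalanche size. The exponents $\tau$ that occur at bounded degree, for a distribution $D(n)\sim n^{-\tau}$, are exactly those with $\tau>2$.

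---

A slowly driven system shows self-organized criticality (SOC) when it responds through avalanches of all sizes although no parameter has been set to a critical value [1]. Disordered magnets allow one to ask whether a Hamiltonian alone can produce this behavior. In the random-field Ising model the disorder has to be tuned [2]. In the fully connected Sherrington-Kirkpatrick (SK) spin glass it does not: simulations find $\tau\approx1$ along the hysteresis loop, with a cutoff set by the system size [3].

Andresen *et al.* [4] asked which feature of the SK model is responsible. They simulated the Edwards-Anderson (EA) model in up to eight dimensions, as well as spin glasses on sparse random graphs. Whenever the number of neighbors stayed bounded, they found a cutoff $n^*$ independent of the system size. They concluded that SOC in glassy spin systems requires a diverging number of neighbors, and that avalanches in short-range spin glasses do not span the system.

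Later work has supported this conclusion. Müller and Wyart [5] argued from marginal stability that purely short-range systems cannot crackle over an interval of fields. Simulations of quenches [6] and of other driving protocols [7] found the same divide between sparse and dense models. Power laws have been predicted for short-range spin glasses [8], but for jumps of the ground state rather than along the hysteresis loop. We know of no proof of the criterion of Ref. [4], and of no counterexample.

Here we show that the criterion fails, for the coupling distribution and the dynamics of Ref. [4]. A diverging degree is needed for $\tau\le2$, but it is needed neither for power laws nor for spanning avalanches. The main step is to show that a suitable graph turns typical random couplings into a noisy circuit of majority gates.

Several ingredients have precedents. Energy bounds on the number of flips appear in Refs. [9,10]. Circuits have been built from single-flip dynamics with *chosen* couplings [10,11], whereas we may choose only the graph. We use the majority-vote error correction of von Neumann, applied recursively [12], and wire routing in three dimensions [13]. Power laws over a parameter interval are known for percolation on Cayley trees [14].

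## Model, Observables and Algorithm

On a graph with $N$ vertices, let
$$\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j-H\sum_iS_i,\qquad S_i=\pm1,$$
with independent standard normal $J_{ij}$. Spin $i$ has exchange field $h_i=\sum_jJ_{ij}S_j$ and stability $\lambda_i=S_i(h_i+H)$.

We start with all spins up at $H=+\infty$. The field is lowered until an up spin, the *trigger*, reaches zero stability, and that spin is flipped. At fixed $H$ we then repeatedly flip the spin with the most negative stability, until no stability is negative. The sweep continues until all spins are down.

An *avalanche* consists of all flips at one value of $H$. Its size $n$ is the number of distinct spins that flip. Every component of our graphs has at least three vertices, so almost surely no two spins can reach zero stability at the same field. Each avalanche is therefore a connected set with a unique trigger.

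For an interval $I$ of fields, define
$$\nu_I(s)=\frac1N\,\mathbb E\,\#\{\text{avalanches with } n\ge s \text{ and } H\in I\},$$
and let $\nu=\nu_{\mathbb R}$. The distribution measured in Ref. [4] satisfies $\sum_{n\ge s}D(n)=\nu(s)/\nu(1)$. The test for SOC used there is that the cutoff $n^*$ of $D$ diverges with $N$. We say that a sequence of graphs *has exponent* $\tau$ if $cs^{1-\tau}\le\nu(s)\le Cs^{1-\tau}$ for all $s$ up to a cutoff that diverges with $N$. Here and below, $c$ and $C$ are positive constants independent of $N$, $s$ and $I$.

Our graphs are built on *networks*. A network $\Lambda$ is a finite directed acyclic graph in which each node either is a source or has three slots, each filled by a parent node. A parent may fill several slots of the same child, and it fills at most 18 slots in total. A node whose three slots have the same parent is a *relay*.

Given integers $r$ and $m$, we replace each node of $\Lambda$ by the spins in Table I and call the resulting graph $\Gamma(\Lambda)$.

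**Table I.** The spins of a node $b$. The edges in the last column, and their couplings, are *owned* by $b$.

| Spin | Number | Owned edges |
|---|---|---|
| hub | $r$ | none beyond those below |
| leaf | $m^4$ for each hub | to that hub |
| starter | 1 | to all hubs of $b$ |
| link | a *bundle* of $m^3$ for each slot of $b$ and each hub $u$ of the parent in that slot | to $u$ and to all hubs of $b$ |

A link has $k=r+1$ neighbors. A hub meets at most $3r$ input bundles, owned by its own node, and at most 18 output bundles, owned by children. All degrees are thus bounded in terms of $r$ and $m$.

## Results

**Theorem 1.** *On every graph of maximum degree $z$,*
$$c(z)\le\nu(1)\le2^z,\qquad \sum_{s\ge1}\nu(s)\le C(z).$$
*Hence the mean avalanche size is bounded, $\nu(s)\le C(z)/s$, and no sequence of graphs of bounded degree has an exponent $\tau\le2$.*

**Theorem 2.** *There are a degree bound $z$, a bond length $\rho$ and an interval $I_0$ of positive length with the following properties.*

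*(i) There are arbitrarily large connected graphs of degree at most $z$, occupying a fixed fraction of a cube in $\mathbb Z^3$ with bonds no longer than $\rho$, such that for every interval $I\subset I_0$*
$$\mathbb P(\text{an avalanche with }H\in I\text{ has }n\ge cN)\ge c|I|.$$

*(ii) For every $\tau>2$ there are disjoint unions of these graphs such that, for every interval $I\subset I_0$ and $1\le s\le cN^{1/(\tau-1)}$,*
$$c|I|\,s^{1-\tau}\le\nu_I(s)\le\nu(s)\le Cs^{1-\tau}.$$

In (ii) the exponent is set by the sizes of the components. In the next result the graph is connected and consists of one repeated unit.

**Theorem 3.** *Let $\Lambda$ be a complete binary tree of relays, directed away from the root. For every $\delta>0$ there are $r$, $m$ and an interval $I_0$ of positive length such that on $\Gamma(\Lambda)$, for every depth, every interval $I\subset I_0$ and $1\le s\le cN^{1/(1+\delta)}$,*
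$$c|I|\,s^{-1-\delta}\le\nu_I(s)\le C s^{-1}.$$

An exponential bound $\nu(s)\le Ce^{-s/n^*}$ on these trees forces $n^*\ge cN^{1/(1+\delta)}/\ln N$, so they pass the test of Ref. [4]. Nothing is tuned to a critical value: $r$, and then $m$, only have to be large enough.

### Bounded mean size

*Proof of Theorem 1.* A spin has at most $2^z$ possible exchange fields, so it triggers at most $2^z$ avalanches.

Conversely, let $i$ have at least two neighbors. With probability at least $c(z)$, its couplings lie in $(-3,-2)$ and all other couplings at its neighbors have modulus below $1/z$. The neighbors then stay up as long as $i$ is up and $H>4$. Hence $i$ triggers an avalanche at $H=-\sum_jJ_{ij}>4$. At least $N/(z+1)$ spins have two or more neighbors, so $\nu(1)\ge c(z)$.

The flips of spin $i$ consist of $p_i$ pairs, each a down flip followed by an up flip, and one last down flip. Suppose a pair occurs at fields $H\ge H'$ with exchange fields $h$ and $h'$. Then $h+H\le0<h'+H'$, so $h'>h$. Let $\Delta_i$ be the smallest modulus of a signed sum of a nonempty subset of the couplings at $i$. It follows that $h'-h\ge2\Delta_i$.

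The down flip changes the exchange energy by $2h$, and the up flip changes it by $-2h'$. The exchange energy is the same at both ends of the sweep, so
$$2\sum_i\Delta_ip_i\le\sum_ih_i^{\rm last}\le\sum_{i}\sum_j|J_{ij}|.\tag{1}$$

Call $i$ *soft* if $\Delta_i<\Delta:=3^{-z}(4ez)^{-2z-2}$. By (1), the spins that are not soft make at most $N(1+z/\Delta)$ flips on average. The avalanches in which at most half of the spins are soft therefore have expected total size at most $2N(1+z/\Delta)$.

A spin is soft with probability at most $3^z\Delta$, and these events are independent for pairwise nonadjacent spins. Any $n/2$ spins include $n/(2z+2)$ pairwise nonadjacent ones. At most $(ez)^n$ connected sets of size $n$ contain a given spin. The probability that one of them is more than half soft is thus at most
$$(2ez)^n(3^z\Delta)^{n/(2z+2)}=2^{-n}.$$
The largest such set through a given spin has mean size at most 2. Since that spin triggers at most $2^z$ avalanches, the remaining avalanches have expected total size at most $2^{z+1}N$.

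Finally, $N\sum_s\nu(s)$ is the expected total size of all avalanches. ∎

### Majority gates from random couplings

The mechanism works at large negative $H$. The few links that are still up then pin their hubs against a static field that favors reversal. When a hub flips, the links that were up become strongly unstable. Other links should turn up to replace them, but nearly all of these are only weakly unstable. The dynamics postpones them, and in the meantime the hubs of the next node are no longer pinned.

Below we define a node to be *sound* if the couplings that it owns are typical. A node is *good* if it and all its children are sound, and *bad* otherwise. For a node $o$, let $R(o)$ be the smallest set that contains $o$ and every good node with at least two slots filled from the set. It depends only on couplings owned by strict descendants of $o$.

**Proposition.** *Let $\varepsilon>0$. For all large $r$, and all $m$ large in terms of $r$, there are $c>0$ and an interval $I_0$ of positive length such that the following holds for every network.*

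*(a) The nodes are sound independently, each with probability at least $1-\varepsilon$.*

*(b) For every node $o$ and interval $I\subset I_0$ there is an event $A_o(I)$ of probability at least $c|I|$ that depends only on the couplings owned by $o$. If it occurs and the children of $o$ are sound, then the starter of $o$ triggers an avalanche at a field in $I$. This avalanche flips at least $0.9r$ hubs in every node of $R(o)$.*

*Proof.* Put $\sigma=m^2$ and $x=\sqrt{2\ln r}$. Take $r$ so large that $18\le r/10$ and $18\cdot0.7x/r\le1/20$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $m\to\infty$ at fixed $r$, uniformly over networks.

**Step 1: Sound nodes.** Let $J_\ell\in\mathbb R^k$ be the vector of couplings of a link $\ell$, and let $\|\cdot\|$ be the sum of the absolute values of the entries. For $y\ge0$, call $\ell$ *exceptional at $y$* if
$$\|J_\ell\|\ge y+1\quad\text{or}\quad\|J_\ell\|-|J_{\ell v}|\ge y-1\ \text{ for some hub }v\text{ of }\ell.$$
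For every sign vector $\eta$,
$$J_\ell\cdot\eta\ge y\ \text{ and }\ J_{\ell v}\eta_v\le0\ \Longrightarrow\ \ell\text{ is exceptional at }y.\tag{2}$$
Define
$$t(y)=\mathbb E\big[J_{\ell v}\eta_v;\,J_\ell\cdot\eta\ge y\big]=\frac{e^{-y^2/2k}}{\sqrt{2\pi k}},\qquad u(y)=\mathbb E\big[\|J_\ell\|;\,\ell\text{ exceptional at }y\big].$$
The norm is the largest of finitely many signed sums. Gaussian tail bounds therefore give $u(y)\le C_r\,y\,(e^{-(y+1)^2/2k}+e^{-(y-1)^2/2r})$ for $y\ge2$. Since $r<k$,
$$u(y)/t(y)\to0\qquad(y\to\infty).\tag{3}$$

Let $\gamma_v$ be the sum of the leaf couplings of hub $v$, and put $y_0=\sqrt{\ln m}$. A node is *sound* if it satisfies four conditions.

**S1.** Each of its leaves has $|J|<3y_0$. Its starter and each of its links have $\|J\|<m$.

**S2.** Its hubs satisfy
$$0.95x\sigma\le\max_v|\gamma_v|\le1.05x\sigma,\qquad\min_v|\gamma_v|\ge\sigma/r^2,$$
and at least $0.9r$ of them have $|\gamma_v|\ge\sigma/10$.

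**S3.** For each hub and each sign $\eta$, the sum of $J\eta$ over the leaves with $J\eta>y_0$ is at least $m^{7/2}/3$.

**S4.** For each bundle that it owns, each hub $v$ of that bundle, each sign vector $\eta$ and all $y\in[0,m]$,
$$\Big|\sum_\ell J_{\ell v}\Big|\le m^{7/4},\qquad\Big|\sum_{\ell:\,J_\ell\cdot\eta\ge y}J_{\ell v}\eta_v-m^3t(y)\Big|\le m^{7/4},$$
$$\sum_{\ell\text{ exceptional at }y}\|J_\ell\|\le m^3u(y)+m^{7/4}.$$

The $\gamma_v/\sigma$ are $r$ independent standard normal variables, and each has modulus above $1/10$ with probability greater than $0.92$. So the probability of S2 does not depend on $m$ and tends to one as $r\to\infty$.

At fixed $r$, the other conditions hold with probability tending to one as $m\to\infty$. For S1 this is a union bound. For S3 it follows from Chebyshev's inequality, the mean being $m^{7/2}/\sqrt{2\pi}$.

In S4, each sum has $m^3$ independent sub-Gaussian terms. At fixed $y$, a deviation of order $m^{7/4}$ has probability at most $2e^{-c\sqrt m}$. Take a union bound over a grid of $y$ with spacing $m^{-2}$. The positive and negative parts of each sum are monotone in $y$, and their means change by $O(m)$ between grid points, so the bounds extend to all $y$.

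Different nodes own disjoint sets of couplings, which proves (a). Every link is exceptional at $y=0$, so S4 also bounds the total norm of a sound node's bundle by $O(m^3)$.

Set $w(y)=2m^3t(y)$, which will be the pinning field supplied by one bundle. Define
$$I_0=\{-y:\ y>0,\ \ 0.6x\sigma\le rw(y)\le0.7x\sigma\}.\tag{4}$$
In this interval $y^2=2k\ln m+O(1)$, so $3y_0<y<m$ for large $m$.

**Step 2: The seed.** Let $v_1,\dots,v_r$ be the hubs of $o$, let $p$ be its starter, and put $K=m^5$. The event $A_o(I)$ requires the following:

- $J_{pv_i}\in[K,K+1]$ for $i\ge2$;
- $y_*:=\sum_{i=1}^rJ_{pv_i}$ satisfies $-y_*\in I$;
- a specified leaf of $v_1$ has its coupling in $[2rK,2rK+1]$;
- the moduli of all other couplings owned by $o$ sum to at most 1.

The Gaussian density is bounded below on the relevant bounded set, so this event has probability at least $c|I|$.

Assume now that $A_o(I)$ occurs and that the children of $o$ are sound. The couplings at a hub of $o$, other than those to $p$ and to the specified leaf, have total modulus $O(m^3)$. For $H\ge-y_*$, the hub $v_1$ and the specified leaf hold each other up, whatever the other spins do. The hubs $v_2,\dots,v_r$ stay up as long as $p$ is up, and the stability of $p$ is then $H+y_*$.

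Thus no hub of $o$ flips until $p$ triggers an avalanche at $H=-y_*$. During this avalanche the total field on $p$ is never positive, so $p$ stays down. Any of $v_2,\dots,v_r$ that is still up has stability $-K+O(m^3)<-1$.

**Step 3: The other hubs wait.** Let $v$ be a hub of a node in $R(o)\setminus\{o\}$. All its couplings are owned by sound nodes. By S1, all its neighbors are up for $H\ge m$. By S1 and S4, $\sum_jJ_{vj}=\gamma_v+o(\sigma)$. Hence, by S2, at $H=m$ the hub has the value $\xi_v=\operatorname{sgn}\gamma_v$.

We claim that no hub in $R(o)$ flips between $H=m$ and the flip of $p$. It suffices to show that $\lambda_v>0$ for every such $v$ as long as none has flipped.

Write $H=\theta y$ with $\theta=\pm1$ and $y\ge0$. Call a neighbor of $v$ *active* if its spin is $-\theta$. For any hub $u$, put $\eta_u=-\theta S_u$. Whenever $S_v=\xi_v$ and $y\le m$,
$$\lambda_v=\theta|\gamma_v|+2\sum_{j\text{ active}}J_{vj}\eta_v+o(\sigma).\tag{5}$$
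The contribution of the starter can be absorbed in the error term.

A leaf of $v$ is active if $J\eta_v>y$ and inactive if $J\eta_v<y$. So leaves never contribute negatively to the sum in (5).

If $y\le y_0$, then by S3 the leaves contribute at least $2m^{7/2}/3$ to $\lambda_v$. All other terms are $O(m^3)$, so $\lambda_v>0$.

Now let $y>y_0$. At least $2r$ input bundles of $v$ have all their hubs in $R(o)$. These hubs have not moved since $H=m$, so the links of these bundles flip only as triggers. Such a link is active if $J_\ell\cdot\eta>y$ and inactive if $J_\ell\cdot\eta<y$, and almost surely at most one has equality. By S1 and S4, each of these bundles contributes $w(y)+o(\sigma)$.

The remaining bundles, at most $r+18$ in number, may contain hubs that behave arbitrarily. However, every spin has nonnegative stability when the field reaches its current value, and again just after each of its own flips. An active link therefore satisfied $J_\ell\cdot\eta\ge y$ at some moment at the current field, with the same $\eta_v$ as now. By (2), it can contribute negatively only if it is exceptional. So each remaining bundle contributes at least $-2m^3u(y)-o(\sigma)$.

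Since $y_0\to\infty$, Eq. (3) gives
$$\lambda_v\ge\theta|\gamma_v|+1.9\,rw(y)-o(\sigma).$$
For $\theta=1$ this is at least $\sigma/r^2-o(\sigma)$. For $\theta=-1$ and $y\le y_*$, S2 and (4) show that it is at least $(1.14-1.05)x\sigma-o(\sigma)$. Both bounds are positive, which proves the claim.

**Step 4: The hubs fire.** Put $y=y_*$. Let $T$ be the first moment after the flip of $p$ at which all stabilities are at least $-1$. The most unstable spin always flips first, so every flip after that of $p$ and before $T$ is of a spin with stability below $-1$.

Let $v$ be a hub of a node in $R(o)\setminus\{o\}$ that has the value $\xi_v$ at time $T$. Its leaves are all down, because $y>3y_0$. Consider a bundle at $v$. Let $\eta$ and $\eta'$ be the configurations of its hubs at the start of the avalanche and at time $T$. Call the bundle *changed* if $\eta'\ne\eta$.

A link of this bundle that turned up before $T$ had stability below $-1$ when it did so. Hence $\|J_\ell\|>y+1$, and the link is exceptional. Every other link that is up at time $T$ was up throughout, so
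$$J_\ell\cdot\eta\ge y,\qquad J_\ell\cdot\eta'\ge y-1.$$
If the bundle is changed, the average of these two inequalities omits at least one coordinate, and the link is again exceptional. By S4, (3) and (4), the exceptional links have total norm $o(\sigma)$.

A changed bundle therefore contributes $o(\sigma)$ to (5). In an unchanged bundle, the nonexceptional links that are up lie among those with $J_\ell\cdot\eta\ge y$, and by (2) all their terms are positive. By S4, such a bundle contributes at most $w(y)+o(\sigma)$. If $q_v$ bundles at $v$ are unchanged, then at time $T$
$$-1\le\lambda_v\le-|\gamma_v|+q_v\,w(y)+o(\sigma).\tag{6}$$

We show by induction along the network that every node of $R(o)$ has at least $0.9r$ hubs reversed at time $T$. For $o$ this follows from Step 2. Any other node $b\in R(o)$ has two slots filled by nodes with this property, so at least $1.8r$ of its $3r$ input bundles are changed.

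Suppose that no hub of $b$ is reversed. Then $q_v\le1.2r+18\le1.3r$ for all its hubs. For the hub with the largest $|\gamma_v|$, the right side of (6) is at most $(-0.95+1.3\cdot0.7)x\sigma+o(\sigma)<-1$. This is a contradiction.

So some hub of $b$ is reversed. That hub belongs to every input bundle of $b$, so all of them are changed. Every unreversed hub of $b$ then has $q_v\le18$, and (6) gives $|\gamma_v|\le\sigma/20+o(\sigma)$. By S2, at least $0.9r$ hubs of $b$ are reversed. ∎

### Spanning avalanches in three dimensions

*Proof of Theorem 2.* We construct networks $\Lambda_j$ with one node at each site of a cube of side $Q^j$. Each has a single source, and all parents are nearest neighbors of their children. A node then fills at most $6\cdot3=18$ slots, as required.

Let $\Lambda_0$ be a single source. To obtain $\Lambda_{j+1}$, replace each node $b$ of $\Lambda_j$ by a cube of side $Q$ containing three *copies* $b^1,b^2,b^3$, connected as follows.

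- If $b$ is the source, its cube also contains the new source, which feeds all three copies.
- Otherwise, let $a_1,a_2,a_3$ fill the slots of $b$. Each copy $b^i$ is fed by three auxiliary nodes of its own. The $l$th of these is fed by $a_l^1,a_l^2,a_l^3$.

Each connection is a chain of relays. Chains leaving a copy may branch inside its cube. They then cross directly into the target cube, each at its own prescribed site of the common face.

Only finitely many connection patterns occur inside a cube. Each can be drawn in three dimensions with disjoint curves, and hence on a sufficiently fine lattice. One constant $Q$ therefore works for all $j$. We fill the unused sites with dead-end relays, grown from occupied sites in the same cube.

The *part* of a copy consists of the copy, its auxiliary nodes, and the chains within the cube that enter or leave these nodes. The three parts in a cube are disjoint.

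For any set $B$ of nodes, let $R[B]$ be defined like $R(o)$, with $o$ the source and $B$ in the role of the bad nodes. Given $B\subset\Lambda_{j+1}$, let $B'\subset\Lambda_j$ consist of the nodes whose cubes contain at least two elements of $B$. Suppose that the source is not in $B'$.

If $b\in R[B']$, then every copy of $b$ whose part avoids $B$ lies in $R[B]$, together with its outgoing chains in the cube. There are at least two such copies. This follows by induction along $\Lambda_j$. It is clear for the source. For any other $b\in R[B']$, two slots each supply two copies in $R[B]$, so each copy of $b$ whose part avoids $B$ has two auxiliary nodes in $R[B]$.

It follows that the entire cube of $b$ lies in $R[B]$ if all parents of $b$ are in $R[B']$ and the cubes of $b$ and of its parents avoid $B$.

Now fix $j$, and let $B_0$ be the set of bad nodes of $\Lambda_j$ other than the source $o$. Each bad node has an unsound witness among itself and its at most 18 children. One witness serves at most four nodes. Hence, for every set $U$,
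$$\mathbb P(U\subset B_0)\le\pi_0^{|U|},\qquad\pi_0=19\varepsilon^{1/4}.$$
Define $B_{i+1}=B_i'$. Choosing two elements in each cube shows that $\mathbb P(U\subset B_i)\le\pi_i^{|U|}$, where
$$\pi_{i+1}=Q^6\pi_i^2,\qquad\text{that is,}\qquad\pi_i=Q^{-6}(Q^6\pi_0)^{2^i}.$$

Let $F$ be the event that some $B_i$ with $i\ge1$ contains the source of its network. Then $\mathbb P(F)\le\sum_i\pi_i$. Put $e_i=\max_b\mathbb P(b\notin R[B_i],\,F^c)$. The observation about entire cubes gives
$$e_i\le4Q^3\pi_i+3e_{i+1},\qquad e_j=0.$$
So each node of $\Lambda_j$ lies outside $R(o)$ with probability at most $\sum_{i\ge0}(4Q^33^i+1)\pi_i$.

Fix $\varepsilon\le1/72$ so that this sum is at most $1/8$. This choice does not depend on $j$. By Markov's inequality, with probability at least $1/2$ the set $R(o)$ contains at least half of the nodes and the children of $o$ are sound. This event is independent of $A_o(I)$. By the Proposition, with probability at least $c|I|$ an avalanche with $H\in I$ flips at least $0.45rQ^{3j}\ge Q^{3j}$ spins.

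The number $N_j$ of spins in $\Gamma(\Lambda_j)$ is of order $Q^{3j}$. Placing the spins of each node in a box of fixed size embeds the graph in $\mathbb Z^3$ with bounded bond length. This proves (i).

For (ii), take $M_j=\lceil Q^{3(\tau-1)(L-j)}\rceil$ disjoint copies of $\Gamma(\Lambda_j)$ for each $0\le j\le L$. Since $\tau>2$, the total size $N$ is of order $Q^{3(\tau-1)L}$. Given $s\le Q^{3L}$, apply (i) with the least $j$ such that $Q^{3j}\ge s$. This gives
$$\nu_I(s)\ge c|I|\,M_j/N\ge c|I|\,s^{1-\tau}.$$
An avalanche of size at least $s$ needs a component with $N_j\ge s$. Theorem 1, applied to each component, gives
$$\nu(s)\le\frac Cs\sum_{j:\,N_j\ge s}\frac{M_jN_j}{N}\le Cs^{1-\tau}.\qquad∎$$

### Power laws on a Cayley tree

*Proof of Theorem 3.* The upper bound is Theorem 1. For the lower bound, choose $\varepsilon$ so that $\mu:=2(1-\varepsilon)^2\ge2^{1/(1+\delta)}$.

Call a node *open* if all its children are sound. These events are independent, and each has probability at least $\mu/2$. If $o$ is open, then every descendant joined to $o$ by a path of open nodes is good and belongs to $R(o)$.

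This cluster dominates a branching process with binomial offspring distribution of mean $\mu>1$. The size of its $j$th generation has second moment at most $C\mu^{2j}$. Let $o$ lie $j$ levels above the bottom of the tree. By the Paley-Zygmund inequality, with probability at least $c$ the node $o$ is open and $|R(o)|\ge\mu^j/2$.

This event is independent of $A_o(I)$. By the Proposition, the starter of $o$ triggers an avalanche with $H\in I$ and $n\ge\mu^j$ with probability at least $c|I|$.

A tree of depth $L$ has $2^{L-j}$ such nodes, and $N$ is of order $2^L$. Different starters trigger different avalanches. Therefore
$$\nu_I(\mu^j)\ge c|I|\,2^{-j}\ge c|I|\,(\mu^j)^{-1-\delta},\qquad0\le j\le L.$$
The bound for intermediate $s$ follows because $\nu_I$ is nonincreasing. Its range is as claimed because $\mu^L\ge cN^{1/(1+\delta)}$. ∎

## Conclusions

A diverging number of neighbors is not necessary for SOC in the sense of Ref. [4]. Gaussian spin glasses of bounded degree can have avalanches of all sizes over an interval of fields. In three dimensions, with interactions of finite range, one avalanche can involve a finite fraction of the system. The probability of this event in Theorem 2(i) is a small constant. It can be brought arbitrarily close to one by taking a large fixed number of disjoint copies.

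The correct dividing line is $\tau=2$. At bounded degree every exponent above it occurs, and none at or below it does. In particular, SK-like avalanches with $\tau\approx1$ are excluded for the EA model in every finite dimension. The expectation of Ref. [5] is thus correct if crackling means a diverging mean size, and incorrect if it means a scale-free tail.

Our examples have limitations. Their degree is a very large constant, and they are not periodic lattices. The proof also uses the rule that the most unstable spin flips first. We neither prove nor disprove the exponential cutoff observed on hypercubic lattices and random regular graphs. Our results show that a proof of that cutoff must use more than bounded degree, finite range, finite dimension and the Gaussian law of the couplings.
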